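# The Weight Filtration and Symmetries of Surface Singularities

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The automorphism group of a normal surface singularity $X$ is infinite dimensional, but its reductive subgroups are all conjugate into a single one, $G$ (Hauser and Müller [HM]). Suppose that $X$ is weighted homogeneous and not a cyclic quotient singularity. Then the identity component $G_1$ is the $\mathbb C^*$ given by the weights (Scheja and Wiebe, Wahl; see [W] and the references in [M2]). Müller explained this geometrically. The main theorem of his paper [M2, Theorem 2] says that the action of $G$ on the central curve $E_0$ of the minimal good resolution has kernel $\mathbb C^*$ and finite image. His proof linearizes $G$ in an ambient space, extends its action to the affine surface, and builds an equivariant resolution by blowing up, normalizing and blowing down. The action on the resolution is then known to be algebraic, and Cartan's Uniqueness Theorem is applied at a point of $E_0$.

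We give a shorter proof, which needs no linearization, no global action and no algebraicity on the resolution. It rests on the fact that the weighted order of a function is its order of vanishing along $E_0$. Every automorphism therefore has a weighted homogeneous leading part. If it fixes $E_0$ pointwise, its leading part lies in $\mathbb C^*$, because holomorphic functions on $E_0$ are constant. In a reductive group the leading part determines the automorphism. The whole proof is in section 2. Its only input from singularity theory is the description of the resolution by Orlik and Wagreich, which is needed to define $E_0$ in the first place.

The later sections are not needed for this proof. In section 3 we show directly that $G$ exists and is the group of graded automorphisms, so that nothing depends on [HM] or [M1]. In sections 4 and 5 we recover Müller's description of $G/G_1$ and its faithful action on the homology of the link. A degree count replaces his computation with the Weierstrass $\sigma$-function, and one logarithmic form replaces his computation in the discriminant group.

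Several ingredients are known. Leading parts are used for hypersurfaces by Greuel, Hertling and Pfister [GHP] and in [M2, Example 3], and for quotient singularities by Kollár [Kol]. The finiteness argument in genus $0$ and genus $\ge2$ is Müller's. The one in genus $1$ occurs in his treatment of simple elliptic singularities and in Favre and Ruggiero [FR, section 4]. The latter also show that a contracting automorphism of $X$ has an iterate belonging to a good $\mathbb C^*$-action; the related normal form in section 3 is obtained by the iteration of Koenigs [Koe]. The descent argument in section 4 comes from Mumford's theory of theta groups [Mu, §23].

## 2 The central curve and the weight filtration

Let $R=\bigoplus_{k\ge0}R_k$ be a normal graded domain of dimension two with $R_0=\mathbb C$, generated by elements $x_1,\dots,x_n$ of positive weights $w_1,\dots,w_n$ with greatest common divisor $1$. We write $X$ for the affine surface and for its analytic germ at the vertex $0$. The local ring is $(\mathcal O,\mathfrak m)$, and $\operatorname{Aut}X$ is the automorphism group of the germ. An element $t\in\mathbb C^*$ acts on $R_k$ by $t^k$. We assume that $X$ is neither smooth nor a cyclic quotient singularity.

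As in [HM] and [M2], a *reductive subgroup* of $\operatorname{Aut}X$ is a subgroup with the structure of a reductive algebraic group, possibly disconnected, which acts rationally on the spaces $\mathfrak m^k/\mathfrak m^{k+1}$. Only $k=1$ will be used.

The minimal good resolution $(\tilde X,E)$ has the following form ([OW], [P]; chains of rational curves are excluded by [B, Korollar 2.12]).

**(a)** Exactly one component $E_0$ of $E$ has genus $g\ge1$ or meets at least three other components. The remaining components form $r$ chains of rational curves, attached at distinct points $p_1,\dots,p_r\in E_0$. In particular, $r\ge3$ if $g=0$. The normal bundle $N$ of $E_0$ has degree $-b<0$.

**(b)** Near any other point of $E_0$ there are coordinates $(z,y)$ with $E_0=\{y=0\}$ and $t\cdot(z,y)=(z,ty)$.

Automorphisms of $X$ lift to the germ $(\tilde X,E)$, and by (a) they preserve $E_0$. This defines $\rho:\operatorname{Aut}X\to\operatorname{Aut}E_0$.

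Each $f\in\mathcal O$ is represented by a convergent power series in the $x_i$. Collecting terms by weight gives $f=\sum f_k$ with $f_k\in R_k$. This expansion is unique, since $f(t\cdot x)=\sum t^kf_k(x)$. Let $F^k$ be the ideal of those $f$ with $f_j=0$ for $j<k$. Then
$$F^1=\mathfrak m,\qquad F^k/F^{k+1}=R_k,\qquad F^k\subseteq\mathfrak m^2\ \text{ for }k>\max w_i .$$
In the coordinates of (b), homogeneity gives $f_k=a_k(z)y^k$. Hence
$$F^k=\{f\in\mathcal O:\ \operatorname{ord}_{E_0}f\ge k\}.$$
The right hand side does not refer to the grading. So every $\phi\in\operatorname{Aut}X$ preserves the ideals $F^k$ and induces a graded automorphism $\operatorname{gr}\phi$ of $R$, its *leading part*. We obtain a homomorphism
$$\operatorname{gr}:\operatorname{Aut}X\to G_{\rm gr}$$
onto the subgroup $G_{\rm gr}\le\operatorname{Aut}X$ of graded automorphisms. It is the identity on $G_{\rm gr}$.

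**Theorem 1** (Müller). *Let $G\le\operatorname{Aut}X$ be a reductive subgroup containing $\mathbb C^*$, for instance the maximal one. Then $\rho:G\to\operatorname{Aut}E_0$ has finite image and its kernel is $\mathbb C^*$. Consequently $G_1=\mathbb C^*$, and $G/G_1$ is a subgroup of $\operatorname{Aut}E_0$.*

*Proof.* We make three observations.

(A) *The group $\rho(\operatorname{Aut}X)$ is finite.* Its elements permute the $p_i$ and preserve the isomorphism class of $N$. For $g\ge2$ the group $\operatorname{Aut}E_0$ is itself finite. For $g=0$ an automorphism is determined by its effect on the $r\ge3$ points $p_i$. For $g=1$ the translations have finite index in $\operatorname{Aut}E_0$, and by Abel's theorem translation by $a$ preserves a divisor class of degree $-b$ only if $ba=0$.

(B) *If $\rho(\phi)=1$ then $\operatorname{gr}\phi\in\mathbb C^*$.* The derivative of $\phi$ acts on $N$ by a nowhere zero holomorphic function on $E_0$, that is, by a constant $t$. So $\phi(z,y)=(z+O(y),\,ty+O(y^2))$, and $a(z)y^k$ pulls back to $t^ka(z)y^k+O(y^{k+1})$. Thus $\operatorname{gr}\phi=t$.

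(C) *The map $\operatorname{gr}$ is injective on every reductive subgroup $H$.* Let $K$ be the kernel of the action of $H$ on $\mathfrak m/\mathfrak m^2$. The images of the $F^k$ form a finite $H$-stable filtration of $\mathfrak m/\mathfrak m^2$, and an element with trivial leading part acts trivially on its successive quotients. By complete reducibility such an element lies in $K$. It remains to recall Cartan's argument that $K=1$. An element of $K$ is unipotent on every $\mathcal O/\mathfrak m^j$, so it is trivial if it has finite order. But $K$ is closed and normal in $H$, hence reductive, and a nontrivial reductive group has nontrivial elements of finite order.

Now $\rho(G)$ is finite by (A), and $\mathbb C^*\subseteq\ker\rho$ by (b). If $\phi\in G$ and $\rho(\phi)=1$, then by (B) the element $\phi$ has the same leading part as some $t\in\mathbb C^*\subseteq G$. By (C), $\phi=t$. Finally, $\mathbb C^*$ is a closed connected subgroup of finite index in $G$, so it equals $G_1$. $\square$

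*Remark.* Statement (A) holds for the full automorphism group. The statement about the kernel does not. For $0\ne f\in\mathfrak m$, the flow of $f$ times the Euler vector field consists of automorphisms with trivial leading part.

## 3 The maximal reductive subgroup

We now construct the group to which Theorem 1 is meant to be applied.

**Theorem 2.** *The group $G_{\rm gr}$ is reductive. Every reductive subgroup $H\le\operatorname{Aut}X$ is conjugate to a subgroup of $G_{\rm gr}$, and $H\subseteq G_{\rm gr}$ if $H$ contains $\mathbb C^*$.*

*Proof.* The group $G_{\rm gr}$ is a closed subgroup of $\prod_{k\le\max w_i}\mathrm{GL}(R_k)$ and acts rationally on every $R_k$. It contains $\mathbb C^*$ as a central subgroup, of finite index by (A) and (B). Hence it is reductive.

If $0<|t|<1$, then $R_k$ is the eigenspace of $t$ in $\mathcal O$ for the eigenvalue $t^k$. So the centralizer of $t$ in $\operatorname{Aut}X$ is $G_{\rm gr}$. By (C), any element of $H$ with leading part in $\mathbb C^*$ is central in $H$. This proves the last assertion. For the conjugacy it suffices to find an automorphism $h$ which commutes with $H$ and is conjugate to such a $t$.

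We first find $h$ commuting with $H$ such that $\operatorname{gr}h=t\in\mathbb C^*$ and $|t|<1$.

Suppose that $H$ is infinite. Then it contains a nontrivial torus, which acts faithfully on $\mathfrak m/\mathfrak m^2$ by the proof of (C). So some $h\in H$ has an eigenvalue of modulus $<1$ there. After replacing $h$ by a positive power we have $\operatorname{gr}h=t\in\mathbb C^*$, by (A) and (B). The eigenvalues of $h$ are then positive powers of $t$, so $|t|<1$. As noted above, $h$ is central in $H$.

Suppose that $H$ is finite. The Euler vector field preserves each $F^k$ and acts on $F^k/F^{k+1}$ as multiplication by $k$. The same holds for its conjugates under $H$, and hence for their average $\xi$. The vector field $\xi$ is $H$-invariant and vanishes at $0$. Its flow at time $-1$ is an automorphism $h$ commuting with $H$. It acts on each $\mathcal O/F^k$ as $\exp(-\xi)$, so $\operatorname{gr}h=e^{-1}$.

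It remains to conjugate $h$ to $t$. Put $\|x\|=\max|x_i|^{1/w_i}$. The expansion by weights shows that $f\in F^k$ if and only if $f(x)=O(\|x\|^k)$ on $X$. Therefore
$$x_i\circ h=t^{w_i}x_i+O(\|x\|^{w_i+1}).$$
Choose $c$ with $|t|<c<1$ and $c^{w_i+1}<|t|^{w_i}$ for all $i$. On a small neighbourhood of $0$ we have $\|h(x)\|\le c\|x\|$. There the maps $\psi_j=t^{-j}\circ h^j$, which take values in the affine surface $X$, satisfy
$$|x_i\circ\psi_{j+1}-x_i\circ\psi_j|\le C\left(\frac{c^{w_i+1}}{|t|^{w_i}}\right)^{j}\|x\|^{w_i+1}$$
with $C$ independent of $j$. They converge uniformly to a holomorphic map $\psi:(X,0)\to(X,0)$ with $x_i\circ\psi-x_i\in F^{w_i+1}$. Thus $\psi^*$ preserves the $F^k$ and is the identity on their successive quotients. It is therefore injective, and it is surjective on $\mathfrak m/\mathfrak m^2$, hence on $\mathcal O$. So $\psi\in\operatorname{Aut}X$. From $\psi_j\circ h=t\circ\psi_{j+1}$ we get $\psi h\psi^{-1}=t$. $\square$

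From now on we write $G=G_{\rm gr}$. By Theorem 2 it is the unique maximal reductive subgroup containing $\mathbb C^*$.

## 4 The group of components

Let $\alpha_i/\beta_i$, with $0<\beta_i<\alpha_i$ coprime, be the Hirzebruch–Jung continued fraction of the $i$-th chain, read from the centre outwards. The coefficient $a(z)$ of an element $a(z)y^k$ of $R_k$ defines a section of $N^{-k}$. Pinkham's theorem [P, Theorem 5.1] can be stated as follows.

**(c)** One has $E_0=\operatorname{Proj}R$, and $R_k$ is the space of holomorphic sections of $N^{-k}$ which vanish to order at least $k\beta_i/\alpha_i$ at each $p_i$.

Let $A$ be the group of automorphisms of $E_0$ which preserve the class of $N$ and permute the $p_i$ compatibly with the pairs $(\alpha_i,\beta_i)$. Let $\hat A$ be the group of fibrewise linear automorphisms of $N$ lying over elements of $A$. It is an extension of $A$ by $\mathbb C^*$. The next theorem and its corollary contain Theorems 3 and 4 of [M2].

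**Theorem 3.** *One has $G\simeq\hat A$ and $\rho(G)=A$. The map $G\to A$ has a section, or equivalently $G$ is a direct product $G_1\times A$, if and only if the action of $A$ on $E_0$ lifts to a linear action on $N$.*

*Proof.* By (c) the group $\hat A$ acts on $R$ by graded automorphisms. This gives a homomorphism $\hat A\to G$ which is the identity on $\mathbb C^*$ and is compatible with the actions on $E_0=\operatorname{Proj}R$. Hence it is injective. It is surjective because the derivative of $\phi\in G$ along $E_0$ is an element of $\hat A$ which acts on $R$ as $\phi$ does. A section of $\hat A\to A$ is the same as a linear action on $N$, and it gives a direct product because $\mathbb C^*$ is central. $\square$

**Corollary.** *(i) Let $g=1$ and $r=0$, and choose the origin of $E_0$ so that $N=\mathcal O(-b\cdot0)$. Then $A=(\mathbb Z_b\times\mathbb Z_b)\rtimes\operatorname{Aut}_0E_0$, where $\operatorname{Aut}_0E_0$ is the stabilizer of the origin. A section exists exactly when $b=1$.*

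*(ii) Let $g=0$. Then $A$ consists of all automorphisms of $E_0$ permuting the $p_i$ compatibly with the pairs $(\alpha_i,\beta_i)$. A section exists exactly when $b$ is even, or $A$ is cyclic, or $A$ is dihedral of order $2q$ with $q$ odd.*

*Proof.* (i) The group $\operatorname{Aut}_0E_0$ preserves the divisor $-b\cdot0$, and translation by $a$ preserves its class if and only if $ba=0$. This determines $A$. If $b=1$, then $A$ preserves the divisor itself and so acts on $N$. Conversely, suppose that $A$ acts on $N$. As $\mathbb Z_b\times\mathbb Z_b$ acts freely on $E_0$, the bundle $N$ descends to the quotient curve. Hence $b^2$ divides $b$.

(ii) A line bundle on $\mathbb P^1$ is determined by its degree, which gives the description of $A$. The degrees of the bundles to which the action lifts form a subgroup of $\mathbb Z$. It contains the degree $-2$ of the canonical bundle, so we only have to decide when it contains an odd number. A cyclic group, or a dihedral group of order $2q$ with $q$ odd, has an orbit of odd length, and this is an invariant divisor of odd degree. Every other finite subgroup of $\mathrm{PSL}(2,\mathbb C)$ contains a conjugate of the four-group generated by $z\mapsto-z$ and $z\mapsto1/z$. Any lifts of these two maps to $\mathrm{GL}(2,\mathbb C)$ anticommute, so this group cannot act on $\mathcal O(1)$. $\square$

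*Example.* The polynomial $x_1^3-2x_3x_2^2-x_3^2$, with weights $4,3,6$, defines an $E_6$-singularity. Müller observed that its maximal reductive group is not linear in these coordinates [M2, section 2, Remark (vii)]. It is nevertheless graded. Here $A=\mathbb Z_2$, and $G=\mathbb C^*\times\langle\sigma\rangle$ with $\sigma(x)=(x_1,x_2,-x_3-2x_2^2)$.

## 5 The homology of the link

The manifold $L=X-0$ retracts onto the link. We use one more standard fact from [OW] and [P].

**(d)** The quotient $L/\mathbb C^*$ is $E_0$. The fibre of $\pi:L\to E_0$ over $q$ is a single orbit $O_q$. Its multiplicity $m_q$ is $\alpha_i\ge2$ for $q=p_i$, and $1$ otherwise.

**Theorem 4** ([M2, Theorem 6]). *An element of $G$ acts trivially on $H_1(L,\mathbb Z)$ only if it lies in $G_1$.*

*Proof.* Let $\phi\in G$ act trivially, and fix $p\in E_0$. Take $0\ne f\in R_k$ with $k>0$. Its divisor $\sum n_qO_q$ on $L$ is effective and nonzero. So there is $c\in\mathbb Q$ such that the numbers $(\delta_{pq}-cn_q)/m_q$, $q\in E_0$, have sum zero. They are then the residues of a meromorphic $1$-form $\eta$ on $E_0$ with at most simple poles. The closed form
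$$\omega=\pi^*\eta+c\,\frac{df}{f}$$
has a logarithmic pole of residue $1$ along $O_p$ and is holomorphic elsewhere on $L$. Hence $s=\exp\int\omega$ is a multivalued holomorphic function on $L$ with divisor $O_p$. Its branches differ by constant factors, which form a character of $H_1(L,\mathbb Z)$.

By hypothesis $\phi^*s$ has the same character. So $u=s/\phi^*s$ is a single-valued meromorphic function, with divisor $O_p-O_{p'}$ where $p'=\rho(\phi)^{-1}(p)$. Since $f$ and $\phi^*f$ have the same weight, the form $du/u=\omega-\phi^*\omega$ vanishes on the Euler vector field. Thus $u=u_0\circ\pi$ for a meromorphic function $u_0$ on $E_0$.

If $p'\ne p$, then $m_p\operatorname{ord}_pu_0=1$ and $u_0$ has no other zero. This forces $m_p=1$ and $g=0$. Therefore $\rho(\phi)$ fixes every point if $g\ge1$, and it fixes the $r\ge3$ points $p_i$ if $g=0$. In both cases $\rho(\phi)=1$, and Theorem 1 gives $\phi\in G_1$. $\square$

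*Remark.* The conclusion also holds for a cyclic quotient singularity $\mathbb C^2/\Gamma$, with $\Gamma$ acting freely outside the origin. There the maximal reductive group is the normalizer of $\Gamma$ in $\mathrm{GL}(2,\mathbb C)$ modulo $\Gamma$ [W, 3.6.3], and it acts on $H_1(L,\mathbb Z)=\Gamma$ by conjugation. The centralizer of $\Gamma$ is $\mathrm{GL}(2,\mathbb C)$ or a maximal torus, so the kernel of this action is connected.
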